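\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rW}{\mathbf{W}}
\newcommand{\rw}{\mathbf{w}}
\newcommand{\rX}{\mathbf{X}}
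\newcommand{\rY}{\mathbf{Y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{Lip}

\title{Quantization and the support of McKean--Vlasov equations:\\
a counterexample and a short proof of the corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cass, dos Reis and Salkeld represent the support of a McKean--Vlasov equation as the
set of limit points of skeleton paths built from quantized particle systems. We show
that this representation is false as stated, by an example in $\bR^3$ with smooth
bounded coefficients. It becomes true, under the original hypotheses, when the controls
at level $n$ are restricted to a Cameron--Martin ball of slowly growing radius. The
radius is determined by the particle systems, so the law of the solution still does not
appear in the formula. The original formula holds unchanged whenever the diffusion
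matrix has constant rank.

The proof rests on one compactness argument and Gr\"onwall's lemma. It needs no
quantization rates and no exponential integrability, and it treats deterministic and
random initial conditions together.
\end{abstract}

\section{Introduction}

In a McKean--Vlasov equation, the coefficients depend on the distribution of the unknown
process. Such equations go back to McKean \cite{McK} and arise as limits of weakly
interacting particle systems, see \cite{Szn}. Their pathwise study began with Tanaka
\cite{Tan} for additive noise, see also \cite{CDFM}. Cass and Lyons \cite{CL} used rough
paths to treat multiplicative noise with an interaction in the drift, which is the
setting of this paper. Interaction in the diffusion coefficient is treated in
\cite{BCD}.

Stroock and Varadhan \cite{SV} identified the support of a diffusion with the closure of
its \emph{skeleton paths}, obtained by replacing the noise with an element $h$ of the
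Cameron--Martin space $\cH$. Ledoux, Qian and Zhang \cite{LQZ} observed that this
follows from Lyons' continuity theorem once the support of the enhanced Brownian motion
is known; see \cite{FLS,FV} for the H\"older topology. For a Wong--Zakai approach to
McKean--Vlasov equations, see \cite{XG}.

The skeleton of a McKean--Vlasov equation contains the unknown law $\cL^\rX$ of the
solution. Cass, dos Reis and Salkeld \cite{CDS} proposed a way to remove it. They replace
Brownian motion by a quantization with finitely many values, solve the resulting finite
system of ordinary differential equations, and insert its law into the skeleton
equation. Write $\Phi_n(\xi,h)$ for the path obtained from the $n$th quantization, the
initial point $\xi$ and the control $h$. Their main result \cite[Theorem 5.8]{CDS}
asserts that, in the $\alpha$-H\"older rough path topology,
\begin{equation}\label{eq:printed}
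\supp(\cL^\rX)=\bigcap_{m\ge1}\overline{\bigcup_{n\ge m}\big\{\Phi_n(\xi,h):h\in\cH\big\}}.
\end{equation}
The version for random initial conditions is \cite[Theorem 5.13]{CDS}.

\subsubsection*{Our contribution}

\emph{Identity \eqref{eq:printed} is false under the hypotheses of \cite{CDS}, so it
cannot be proved as stated.} Theorem \ref{thm:counter} gives a counterexample that works
for every choice of finite codebooks in $\cH$. An arbitrarily small error in the drift
can push a path off a set where a diffusion vector field vanishes, and a large control
then amplifies the error to order one. We know of no earlier counterexample or
correction.

Theorem \ref{thm:support} contains what is true. The inclusion $\subset$ in
\eqref{eq:printed} always holds. Equality holds if the diffusion matrix has constant
rank, which covers additive and elliptic noise. With no condition on the rank,
\begin{equation}\label{eq:corrected}
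\supp(\cL^\rX)=\bigcap_{m\ge1}\overline{\bigcup_{n\ge m}
\big\{\Phi_n(\xi,h):\|h\|_\cH\le R_n\big\}},
\end{equation}
where the radii $R_n\to\infty$ are given by a formula involving only the particle
systems.

The argument of \cite{CDS} passes through small ball probabilities, optimal
Karhunen--Lo\`eve truncations, convergence rates for enhanced quantizations, exponential
moments of their accumulated $p$-variation, the Lyons--Victoir extension theorem, and a
Wasserstein estimate for the solution law. None of these is needed here. Weak
convergence of the quantizations already forces the drifts of the particle systems to
converge uniformly. After that, \eqref{eq:corrected} is a comparison of two ordinary
differential equations.

We use no result proved in \cite{CDS}. Apart from textbook facts, our inputs are Lyons'
continuity theorem, the support of the enhanced Brownian motion, and uniqueness for the
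McKean--Vlasov equation. All three are also inputs to \cite{CDS}. We do not reprove the
convergence rates stated there; for rates of quantization see also \cite{Sal,HY}.

Several ideas are borrowed. The quantized skeleton is from \cite{CDS}. Passing
Kolmogorov's criterion to stationary quantizers through conditional expectations is due
to Pag\`es and Sellami \cite{PS}, and is close to the martingale argument of
\cite{FVG}. Viewing a particle system as a McKean--Vlasov equation with finitely
supported noise is the approach of \cite{Tan,CL}. Combining tightness with uniqueness is
a classical route to propagation of chaos \cite{Szn}.

\medskip
Section \ref{sec:prelim} fixes notation and states the two rough path theorems we quote.
Section \ref{sec:quant} shows that the quantizations converge, and Section \ref{sec:mf}
does the same for the particle systems. The support theorem and the counterexample are
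in Section \ref{sec:support}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spaces}

Fix $T>0$ and $\alpha\in(0,\frac12)$, and put $p=1/\alpha$ and $M=\lfloor p\rfloor$.
Constants $C$ may change from line to line. For an absolutely continuous path $u$ on
$[0,T]$ we write $\|u\|_\cH=\|\dot u\|_{L^2}$. The space $\cH$ consists of the
$\bR^{d'}$-valued paths with $u_0=0$ and $\|u\|_\cH<\infty$.

Let $\cB$ be the Banach space of bounded Lipschitz vector fields on $\bR^d$, normed by
the sum of the supremum norm and the Lipschitz constant. Our time-dependent drifts lie in
$\cD=C([0,T];\cB)$. For $g\in\cD$ we write $|g|_\infty=\sup_{t,x}|g_t(x)|$.

\subsection{Rough paths}

Let $G=G^M(\bR^d)$ be the free nilpotent group of step $M$, with its subadditive
Carnot--Carath\'eodory norm $\|\cdot\|_{cc}$. A rough path $\rX$ has underlying path
$X$, increments $\rX_{s,t}$ and values $\rX_t=\exp(X_0)\otimes\rX_{0,t}$. With $\pi_i$
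the projection to level $i$, set
\[
\|\rX\|_\alpha=\sup_{s<t}\frac{\|\rX_{s,t}\|_{cc}}{|t-s|^\alpha},\qquad
\rho(\rX,\rY)=|X_0-Y_0|+\max_{i\le M}\sup_{s<t}
\frac{|\pi_i(\rX_{s,t}-\rY_{s,t})|}{|t-s|^{i\alpha}}.
\]
We write $S(u)$ for the lift of $u$ by iterated integrals, and $G\Omega_\alpha$ for the
Polish space obtained as the $\rho$-closure of the lifts of smooth paths. All supports
and closures refer to $\rho$. Telescoping the iterated integrals and using
$\int_s^t|\dot u|\le\|u\|_\cH|t-s|^{1/2}$ gives, when $u_0=v_0$,
\begin{equation}\label{eq:sig}
\rho\big(S(u),S(v)\big)\le C\big(1+\|u\|_\cH+\|v\|_\cH\big)^{M-1}\|u-v\|_\cH .
\end{equation}

The first quoted result is Lyons' theorem \cite{Lyo}, applied to the vector fields
$(\mathrm{Id},\sigma)$ and the Young pairing of $A$ with $\rw$. See
\cite[Sections 9.4, 10.3 and 10.4]{FV}.

\begin{theorem}\label{thm:lyons}
Let $\varsigma>p$, let $\sigma\in\lip^\varsigma(\bR^d,L(\bR^{d'},\bR^d))$, and put
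$\theta=1-\alpha/2$. For $x\in\bR^d$, a $\theta$-H\"older path $A$ in $\bR^d$ and
$\rw\in G\Omega_\alpha(\bR^{d'})$, the equation
\[
dX=dA+\sigma(X)\,d\rw,\qquad X_0=x,
\]
has a unique solution $\rX=\Gamma(x,A,\rw)\in G\Omega_\alpha(\bR^d)$. Its restriction to
$[0,t]$ depends only on the data on $[0,t]$. If $A$ is Lipschitz and $\rw=S(h)$ with
$\|h\|_\cH<\infty$, it is the lift of the classical solution. Moreover:
\begin{enumerate}
\item[(i)] If $\|A\|_\theta,\|A'\|_\theta,\|\rw\|_\alpha,\|\rw'\|_\alpha\le R$, then,
with $C_R$ independent of $x$ and $x'$, we have $\|\rX\|_\alpha\le C_R$ and
\[
\rho\big(\Gamma(x,A,\rw),\Gamma(x',A',\rw')\big)
\le C_R\big(|x-x'|+\|A-A'\|_\theta+\rho(\rw,\rw')\big).
\]
\item[(ii)] $\|\rX_{s,t}\|_{cc}\le C$ whenever the $p$-variation of $\rw$ and the
$1$-variation of $A$ on $[s,t]$ are at most $1$.
\end{enumerate}
\end{theorem}

Let $W$ be a Brownian motion in $\bR^{d'}$ and $\rW$ its Stratonovich lift.

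\begin{theorem}[\cite{LQZ}, \cite{FLS}, {\cite[Chapter 13]{FV}}]\label{thm:BM}
The support of the law of $\rW$ in $G\Omega_\alpha(\bR^{d'})$ is the closure of
$S(\cH)$.
\end{theorem}

The case $\alpha\le\frac13$ follows from the case $\alpha>\frac13$ through the Lyons
extension. Indeed, for $\alpha\vee\frac13<a<\frac12$ the extension maps $G\Omega_a$
continuously into $G\Omega_\alpha$, and increases the homogeneous norm by at most a
constant factor \cite[Section 9.1]{FV}.

\section{Approximation of Brownian motion}\label{sec:quant}

The initial condition $\xi$ is a random variable in $\bR^d$, possibly constant. It is
independent of $W$ and satisfies $\bE|\xi|^r<\infty$ for some $r>1$. We need only the
following properties of a quantization.

\begin{definition}\label{def:adm}
A sequence $(\xi^n,W^n)$ of random variables, each taking finitely many values in
$\bR^d\times\cH$, is \emph{admissible} if, with $\rW^n=S(W^n)$,
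\[
(\xi^n,\rW^n)\to(\xi,\rW)\ \text{in law},\qquad
\sup_n\bE\big[|\xi^n|^r+\|\rW^n\|_\alpha^{pr}\big]<\infty .
\]
\end{definition}

\begin{proposition}\label{pro:quant}
For $i\le d'$ let $\cF_n^i$ be a finite $\sigma$-algebra of events depending only on
$W^i$. Put $\cF_n=\bigvee_i\cF_n^i$ and $W^n=\bE[W|\cF_n]$. Suppose that some
$\cF_n$-measurable random paths $Z^n$ converge uniformly to $W$ in probability. Then
$W^n$ takes values in $\cH$, $\rW^n\to\rW$ in law, and every moment of
$\|\rW^n\|_\alpha$ is bounded in $n$.
\end{proposition}

\begin{proof}
For an atom $E$ of $\cF_n$, the It\^o representation
$\mathbf 1_E=\bP(E)+\int_0^T\phi\cdot dW$ gives
$\bE[W_t\mathbf 1_E]=\int_0^t\bE\phi_s\,ds$. Hence $W^n\in\cH$.

For $i\ne j$, independence gives
$\bE[W^i_{s,u}W^j_{u,v}|\cF_n]=W^{n,i}_{s,u}W^{n,j}_{u,v}$. Passing to the limit in
Riemann sums,
\begin{equation}\label{eq:area}
\int_s^tW^{n,i}_{s,u}\,dW^{n,j}_u=\bE\Big[\int_s^tW^i_{s,u}\,dW^j_u\,\Big|\,\cF_n\Big].
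\end{equation}
The diagonal entries of the second level are $\frac12(W^{n,i}_{s,t})^2$. By Jensen's
inequality and Brownian scaling, the first two levels of $\rW^n_{s,t}$ have $L^k$ norms
at most $C_k|t-s|^{1/2}$ and $C_k|t-s|$, for every finite $k$. Fix
$\alpha\vee\frac13<a<a'<\frac12$. Kolmogorov's criterion \cite[Theorem 3.1]{FH} bounds
every moment of the $a'$-H\"older norm of the level-two lift, uniformly in $n$. Balls of
this norm are relatively compact in $G\Omega_a$ \cite[Chapter 8]{FV}, so the level-two
lifts are tight there.

For a bounded continuous functional $F$,
\[
\big\|F(W)-\bE[F(W)|\cF_n]\big\|_{L^2}\le\|F(W)-F(Z^n)\|_{L^2}\to0 .
\]
By density, $\bE[U|\cF_n]\to U$ in $L^2$ for every square integrable functional $U$ of
$W$. By \eqref{eq:area}, the first two levels of $\rW^n_{s,t}$ therefore converge in
probability to those of $\rW_{s,t}$. This identifies the limit in $G\Omega_a$, and the
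Lyons extension transfers both conclusions to $G\Omega_\alpha$.
\end{proof}

\begin{example}[The quantizations of \cite{CDS} are admissible]\label{ex:CDS}
Let $P_N$ be piecewise linear interpolation on the $N$th dyadic grid, and let
$N=N(n)\to\infty$. In \cite[Definitions 3.6 and 3.10]{CDS}, each $P_NW^i$ is quantized
by $n$ points of the range of $P_N$. The quantizer $Z^{n,i}$ minimises the mean square
$\alpha$-H\"older error, and is stationary: each codeword is the barycentre of its
cell.\footnote{Optimal quantizers are treated as stationary in \cite{CDS}. Should one
fail to be so, we read the definition as prescribing the barycentres of its cells. The
argument below is the same. Theorem \ref{thm:counter} holds on either reading.}
Let $\cF_n^i$ be generated by the cells. Since $P_NW^i$ is the conditional expectation of
$W^i$ given its values on the grid, the quantization of $W$ is $\bE[W|\cF_n]$.

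It remains to check that $Z^n\to W$. Recall that $P_NW\to W$ in $L^2(\Omega;C^\alpha)$.
Given $\eta>0$, we can thus find $k$ and a finite set $\mathfrak C$ in the range of $P_k$
with $\bE\min_{c\in\mathfrak C}\|W^i-c\|_\alpha^2<\eta^2$. For large $n$ the set
$\mathfrak C$ is a competing codebook, so
\[
\|W^i-Z^{n,i}\|_{L^2(\Omega;C^\alpha)}\le\eta+2\|W^i-P_NW^i\|_{L^2(\Omega;C^\alpha)} .
\]
Hence Proposition \ref{pro:quant} applies.

If $\xi$ is constant, take $\xi^n=\xi$. Otherwise \cite[Definition 5.10]{CDS} uses
stationary quantizers $\xi^n=\bE[\xi|\xi^n]$ that converge to $\xi$ and are independent
of $W$. Jensen's inequality gives $\bE|\xi^n|^r\le\bE|\xi|^r$, so $(\xi^n,W^n)$ is
admissible.
\end{example}

\section{Mean field rough differential equations}\label{sec:mf}

We study the equation
\begin{equation}\label{eq:MV}
dX_t=f_t(X_t)\,dt+\sigma(X_t)\,d\rW_t,\qquad X_0=\xi,\qquad f_t=\bE\big[\beta(\rX_t)\big].
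\end{equation}
Solutions are required to satisfy $\bE\sup_t\|\rX_t\|_{cc}<\infty$.

\begin{assumption}\label{ass}
The coefficient $\sigma$ is as in Theorem \ref{thm:lyons}. The kernel $\beta:G\to\cB$ is
continuous and $\|\beta(y)\|_\cB\le L(1+\|y\|_{cc})$. Equation \eqref{eq:MV} has a unique
solution law $\cL^\rX$.
\end{assumption}

By dominated convergence, the drift $f$ in \eqref{eq:MV} belongs to $\cD$.

\begin{remark}
This contains the setting of \cite[Assumption 4.10]{CDS}. The drift there is
$b(X_t)[\cL^\rX_t]$, where $b$ is a $\lip^\gamma$ map, $\gamma>1$, from $\bR^d$ to the
bounded operators from $\lip^1_*(G)^*$ to $\bR^d$. Put $\beta(y)=b(\cdot)[\delta_y]$. The
map $y\mapsto\delta_y$ is Lipschitz from $(G,d_{cc})$ into $\lip^1_*(G)^*$, so $\beta$ is
Lipschitz. Also $\cL^\rX_t$ is the Bochner integral $\bE[\delta_{\rX_t}]$, so the drift
is $f_t(X_t)$. Bounded kernels that are Lipschitz for the tensor metric are covered too.

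Uniqueness is presupposed by \eqref{eq:printed}, and \cite[Theorem 4.19]{CDS} quotes it
from \cite{CL}. In the usual case, where $\beta(y)$ is a Lipschitz function of $\pi_1y$,
it is classical. Indeed, \eqref{eq:MV} is then a Stratonovich equation, and It\^o's
formula gives $\bE|X_t-X_t'|^2\le C\int_0^t\bE|X_s-X'_s|^2ds$ for any two solutions.
\end{remark}

\subsection{Continuity with respect to the drift}

For $g\in\cD$, a solution of $dX=g_t(X)\,dt+\sigma(X)\,d\rw$ started at $x$ is a rough
path $\rX=\Gamma(x,A,\rw)$ with $A_t=\int_0^tg_s(X_s)\,ds$. By part (a) below, this
agrees with the definition by smooth approximation of $\rw$.

\begin{lemma}\label{lem:frozen}
There is a unique solution $\rX=\Theta(g,x,\rw)$, and it has the following properties.
\begin{enumerate}
\item[(a)] If $\|g\|_\cD,\|g'\|_\cD,\|\rw\|_\alpha,\|\rw'\|_\alpha\le R$, then
$\|\rX\|_\alpha\le C_R$ and
\[
\rho\big(\Theta(g,x,\rw),\Theta(g',x',\rw')\big)\le C_R\,\Delta,\qquad
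\Delta:=|g-g'|_\infty+|x-x'|+\rho(\rw,\rw').
\]
\item[(b)] With $C$ independent of $g$, $x$ and $\rw$,
\[
\sup_{s\le t}\|\rX_s\|_{cc}\le|x|+C\Big(1+\|\rw\|_\alpha^p+\int_0^t\|g_s\|_\cB\,ds\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=2/\alpha$, so that $\|A\|_\theta\le\|\dot A\|_{L^\ell}$ by H\"older's
inequality. Take $C^1$ paths $A,A'$ with $|\dot A|,|\dot A'|\le R$, and let
$\rX=\Gamma(x,A,\rw)$ and $\rX'=\Gamma(x',A',\rw')$. Theorem \ref{thm:lyons}(i), applied
to $A$ and $A'$ stopped at time $t$, bounds $|X_t-X'_t|$ and gives
\[
|g_t(X_t)-g'_t(X'_t)|^\ell\le C_R\Big(\Delta^\ell+\int_0^t|\dot A_s-\dot A'_s|^\ell\,ds\Big).
\]
With $\Delta=0$, this shows that an iterate of the map $\dot A\mapsto(g_t(X_t))_t$ is a
contraction on the ball of radius $R$ in $C([0,T];\bR^d)$. Existence and uniqueness
follow. For two solutions the left side equals $|\dot A_t-\dot A_t'|^\ell$, so
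Gr\"onwall's lemma gives $|\dot A-\dot A'|\le C_R\Delta$. Theorem \ref{thm:lyons}(i) now
gives (a).

For (b), put $\omega(u,v)=\|\rw\|_\alpha^p(v-u)+\int_u^v\|g_s\|_\cB\,ds$. Cut $[0,s]$ into
at most $1+\omega(0,t)$ intervals on which $\omega\le1$. Apply Theorem
\ref{thm:lyons}(ii) on each, and use the subadditivity of $\|\cdot\|_{cc}$.
\end{proof}

\subsection{Convergence of the particle systems}

Let $(\xi^n,W^n)$ take the values $(x_j,c_j)$ with probabilities $\lambda_j$. The
associated particle system is the finite system of ordinary differential equations
\begin{equation}\label{eq:particles}
\dot z_j=f^n_t(z_j)+\sigma(z_j)\,\dot c_j,\qquad z_j(0)=x_j,\qquad
f^n_t=\sum_k\lambda_k\,\beta\big(S(z_k)_t\big).
\end{equation}
It has a solution by Carath\'eodory's theorem and the linear growth of $\beta$, and we
fix any one. Let $\rX^n$ be the random rough path equal to $S(z_j)$ on the event
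$\{(\xi^n,W^n)=(x_j,c_j)\}$. Its law is the law of the interacting particle system in
\cite[Definitions 5.3 and 5.11]{CDS}, and
\begin{equation}\label{eq:fixed}
\rX^n=\Theta(f^n,\xi^n,\rW^n),\qquad f^n_t=\bE\big[\beta(\rX^n_t)\big].
\end{equation}

\begin{proposition}\label{pro:drift}
Under Assumption \ref{ass}, $f^n\to f$ in $\cD$ for every admissible sequence.
\end{proposition}

\begin{proof}
By \eqref{eq:fixed}, Lemma \ref{lem:frozen}(b) and the moment bound in Definition
\ref{def:adm},
\[
\|f^n_t\|_\cB\le L\big(1+\bE\|\rX^n_t\|_{cc}\big)\le C+C\int_0^t\|f^n_s\|_\cB\,ds .
\]
Hence $(f^n)$ is bounded in $\cD$. By Lemma \ref{lem:frozen}, $\sup_t\|\rX^n_t\|_{cc}$ is
then bounded in $L^r$, and $\|\rX^n\|_\alpha$ is bounded in probability. By the
Arzel\`a--Ascoli theorem, $(\rX^n)$ is tight in $C([0,T];G)$.

Take any subsequence. By the theorems of Prokhorov and Skorokhod, we may pass to a
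further subsequence and assume that $(\xi^n,\rW^n,\rX^n)\to(\xi,\rW,\rY)$ almost surely,
with uniform convergence in the last component. Since $\beta$ is continuous,
$\sup_t\|\beta(\rX^n_t)-\beta(\rY_t)\|_\cB\to0$ almost surely. These variables are
bounded in $L^r$, so they tend to $0$ in $L^1$. Thus $f^n\to g$ in $\cD$, where
$g_t=\bE[\beta(\rY_t)]$.

Lemma \ref{lem:frozen}(a) lets us pass to the limit in \eqref{eq:fixed}, which gives
$\rY=\Theta(g,\xi,\rW)$. So $\rY$ solves \eqref{eq:MV}, and $g=f$ by uniqueness.
\end{proof}

\section{Support theorem}\label{sec:support}

\subsection{The skeleton processes}

Let $K\subset\bR^d$ be the support of the law of $\xi$. For $x\in\bR^d$ and $h\in\cH$,
define the true and the quantized skeletons by
\[
\Phi(x,h)=\Theta\big(f,x,S(h)\big),\qquad \Phi_n(x,h)=\Theta\big(f^n,x,S(h)\big).
\]
Define also
\[
\varepsilon_n=\sup_{k\ge n}|f^k-f^n|_\infty .
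\]
Both $\Phi_n$ and $\varepsilon_n$ are determined by the systems \eqref{eq:particles},
without reference to $\cL^\rX$.

\begin{lemma}\label{lem:skeleton}
Let Assumption \ref{ass} hold and let $(\xi^n,W^n)$ be admissible. Then
$|f^n-f|_\infty\le\varepsilon_n\to0$, and for all $n$, $x$ and $h$,
\begin{gather}
\supp(\cL^\rX)=\overline{\Phi(K\times\cH)},\label{eq:true}\\
\rho\big(\Phi_n(x,h),\Phi(x,h)\big)\le C\varepsilon_n\,e^{C\|h\|_\cH}.\label{eq:compare}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{pro:drift}. The measure $\cL^\rX$ is the
image of the law of $(\xi,\rW)$ under the continuous map $\Theta(f,\cdot,\cdot)$. Its
support is therefore the closure of the image of the support of $(\xi,\rW)$. By
independence and Theorem \ref{thm:BM}, the latter support is
$K\times\overline{S(\cH)}$. This proves \eqref{eq:true}.

Write $\Phi_n(x,h)=S(u)$ and $\Phi(x,h)=S(v)$. The two differential equations give
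\[
|\dot u-\dot v|\le\varepsilon_n+C(1+|\dot h|)\,|u-v|,\qquad
\|u\|_\cH+\|v\|_\cH\le C(1+\|h\|_\cH).
\]
By Gr\"onwall's lemma, $\sup_t|u_t-v_t|\le C\varepsilon_ne^{C\|h\|_\cH}$. Substituting
this into the first inequality gives a bound of the same form for $\|u-v\|_\cH$. Now
apply \eqref{eq:sig}.
\end{proof}

\subsection{The support without knowledge of the solution law}

For a sequence $R=(R_n)$ in $[0,\infty]$, set
\[
\cS(R)=\bigcap_{m\ge1}\overline{\bigcup_{n\ge m}
\big\{\Phi_n(x,h):x\in K,\ h\in\cH,\ \|h\|_\cH\le R_n\big\}} .
\]
This closed set consists of the limits of sequences $\Phi_{n_k}(x_k,h_k)$ with
$n_k\to\infty$, $x_k\in K$ and $\|h_k\|_\cH\le R_{n_k}$. Theorems 5.8 and 5.13 of
\cite{CDS} assert that $\supp(\cL^\rX)=\cS(\infty)$.

\begin{theorem}\label{thm:support}
Let Assumption \ref{ass} hold and let $(\xi^n,W^n)$ be admissible, for instance the
quantizations of \cite{CDS}.
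\begin{enumerate}
\item[(i)] If $R_n\to\infty$, then $\supp(\cL^\rX)\subset\cS(R)\subset\cS(\infty)$.
\item[(ii)] If $\varepsilon_ne^{cR_n}\to0$ for every $c>0$, then
$\cS(R)\subset\supp(\cL^\rX)$.
\item[(iii)] If $\rY\in\cS(\infty)$ and $\sigma$ has constant rank on a neighbourhood of
$Y([0,T])$, then $\rY\in\supp(\cL^\rX)$.
\end{enumerate}
In particular,
\[
\supp(\cL^\rX)=\cS(R)\qquad\text{for}\qquad R_n=\min\big\{n,\ |\log\varepsilon_n|^{1/2}\big\},
\]
and $\supp(\cL^\rX)=\cS(\infty)$ if $\sigma$ has constant rank.
\end{theorem}

\begin{proof}
(i) Fix $(x,h)\in K\times\cH$. Then $\|h\|_\cH\le R_n$ for large $n$, and
$\Phi_n(x,h)\to\Phi(x,h)$ by \eqref{eq:compare}. Hence $\Phi(x,h)\in\cS(R)$. Take closures
and use \eqref{eq:true}.

\smallskip
(ii) Let $\Phi_{n_k}(x_k,h_k)\to\rY$ with $n_k\to\infty$, $x_k\in K$ and
$\|h_k\|_\cH\le R_{n_k}$. By \eqref{eq:compare}, $\Phi(x_k,h_k)\to\rY$ as well. Use
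\eqref{eq:true}.

\smallskip
(iii) Let $\rY^k=\Phi_{n_k}(x_k,h_k)\to\rY$ with $n_k\to\infty$ and $x_k\in K$. We replace
the $h_k$ by controls that produce the same paths and whose lifts are bounded.

There is $\tau\in\lip^\varsigma(\bR^d,L(\bR^d,\bR^{d'}))$ with $\sigma\tau\sigma=\sigma$
on a neighbourhood $U$ of $Y([0,T])$. Indeed, near any point of this compact set we can
permute rows and columns and take
\[
\sigma=\begin{pmatrix}P&Q\\Q'&Q'P^{-1}Q\end{pmatrix},\qquad
\tau=\begin{pmatrix}P^{-1}&0\\0&0\end{pmatrix},
\]
where $P$ is an invertible block of size equal to the rank. The identity
$\sigma\tau\sigma=\sigma$ is preserved by convex combinations of $\tau$, so a finite
smooth partition of unity glues these choices.

For large $k$ the path $Y^k$ stays in $U$. Define $u_k\in\cH$ by
\[
\dot u_k=\tau(Y^k)\sigma(Y^k)\dot h_k=\tau(Y^k)\dot Y^k-\tau(Y^k)f^{n_k}_t(Y^k).
\]
The first expression gives $\sigma(Y^k)\dot u_k=\sigma(Y^k)\dot h_k$, so
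$\rY^k=\Phi_{n_k}(x_k,u_k)$. The second shows that $(Y^k,u_k)$ solves an equation of the
form in Theorem \ref{thm:lyons}. Its noise is $\rY^k$, its coefficient is
$(y,u)\mapsto(\mathrm{Id},\tau(y))$, and its additive term is Lipschitz uniformly in $k$.
As $\|\rY^k\|_\alpha$ is bounded, so is $\|S(u_k)\|_\alpha$. Lemma \ref{lem:frozen}(a) now
gives
\[
\rho\big(\rY^k,\Phi(x_k,u_k)\big)\le C\varepsilon_{n_k}\to0,
\]
and $\rY\in\supp(\cL^\rX)$ by \eqref{eq:true}.
\end{proof}

\begin{remark}
The choice of radii can be avoided. By (ii), and the proof of (i), $\supp(\cL^\rX)$ is
the closure of the union of the sets $\cS(R)$ over all finite \emph{constant} sequences
$R$.
\end{remark}

\subsection{A counterexample}

Take $d=3$, $d'=2$ and $\xi^n=\xi=0$. Let $\chi$ be a smooth compactly supported function
with $\chi(t)=e^{-t/2}$ on $[0,T]$. Consider
\begin{equation}\label{eq:example}
\begin{aligned}
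dX^1_t&=dt,\qquad dX^2_t=dW^1_t,\\
dX^3_t&=\bE\big[\cos X^2_t-\chi(X^1_t)\big]\,dt+\tanh(X^3_t)\circ dW^2_t .
\end{aligned}
\end{equation}
In the notation of \cite{CDS}, $b(x)[\mu]=(\mu(1),0,\mu(\varphi))$, where
$\varphi(y)=\cos y_2-\chi(y_1)$ depends on two first-level coordinates. Thus $b$ is
constant in $x$, while $\varphi$ and $\sigma$ are smooth and bounded with all their
derivatives. So \cite[Assumption 4.10]{CDS} holds for every $\alpha$.

\begin{theorem}\label{thm:counter}
For Equation \eqref{eq:example}, let $W^n$ be any random variables taking finitely many
values in $\cH$. Then the lift of the path $t\mapsto(t,0,t)$ belongs to $\cS(\infty)$ but
not to $\supp(\cL^\rX)$. In particular, \eqref{eq:printed} is false.
\end{theorem}

\begin{proof}
Any solution has $X^1_t=t$ and $X^2=W^1$. Since $\bE\cos W^1_t=e^{-t/2}$, the drift is
$f=(1,0,0)$, and the solution is unique. As $\tanh0=0$, we have $X^3\equiv0$. Hence every
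path in $\supp(\cL^\rX)$ has third coordinate zero.

In the particle system, $f^n_t=(1,0,\kappa_n(t))$ with
\[
\kappa_n(t)=\bE\cos W^{n,1}_t-e^{-t/2}\le1 .
\]
Each of the finitely many codewords $c$ satisfies $|c_t|^2\le t\int_0^t|\dot c|^2=o(t)$ as
$t\to0$. Therefore, for fixed $n$,
\[
\kappa_n(t)=\tfrac t2+o(t)\qquad\text{as }t\to0 .
\]
Choose $s_n\in(0,T/n)$ with $\kappa_n>0$ on $(0,s_n]$, and define
\[
v_n(t)=\int_0^{t\wedge s_n}\kappa_n(s)\,ds+(t-s_n)^+,\qquad
h_n^1=0,\qquad
\dot h^2_n(t)=\mathbf 1_{\{t>s_n\}}\,\frac{1-\kappa_n(t)}{\tanh v_n(t)} .
\]
On $[s_n,T]$ we have $v_n\ge v_n(s_n)>0$, so $\dot h_n$ is bounded and $h_n\in\cH$. By
construction $\dot v_n=\kappa_n+\tanh(v_n)\dot h^2_n$ almost everywhere. Hence
$\Phi_n(0,h_n)$ is the lift of $t\mapsto(t,0,v_n(t))$. Finally,
\[
\int_0^T|\dot v_n-1|^2\,dt=\int_0^{s_n}(1-\kappa_n)^2\,dt\le s_n\to0 .
\]
By \eqref{eq:sig}, $\Phi_n(0,h_n)$ converges to the lift of $t\mapsto(t,0,t)$.
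\end{proof}

\begin{remark}
The example locates the gap in the proof of \cite[Theorem 5.8]{CDS}. Its last step
deduces $\Phi(\xi,h_k)\to\rY$ from $\Phi_{n_k}(\xi,h_k)\to\rY$ by joint continuity of the
solution map. This is valid when the lifts $S(h_k)$ are bounded, but nothing in
\eqref{eq:printed} bounds them. Above, $\Phi(0,h_n)$ is the lift of $t\mapsto(t,0,0)$ for
every $n$. In agreement with Theorem \ref{thm:support}(iii), the spurious path starts on
the plane $\{x_3=0\}$, where the rank of $\sigma$ drops.
\end{remark}

\end{document}
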